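\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\mc\mathcal
\newcommand\F{\mathsf{F}}
\newcommand\G{\mathsf{G}}
\newcommand\gJ{\mathcal{J}}
\newcommand\gR{\mathrel{\mathcal{R}}}
\newcommand\gL{\mathrel{\mathcal{L}}}
\newcommand\enc[1]{\llbracket #1\rrbracket}
\newcommand\true{\mathit{true}}
\newcommand\false{\mathit{false}}
\newcommand\key{\mathit{key}}
\newcommand\cut{\mathit{cut}}
\newcommand\acc{\mathit{acc}}
\newcommand\Yes{\mathsf{Yes}}
\newcommand\No{\mathsf{No}}
\newcommand\Fin{\mathsf{Fin}}
\newcommand\Steady{\mathsf{Steady}}
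\newcommand\Acc{\mathsf{Acc}}
\newcommand\Run{\mathsf{Run}}
\newcommand\Jump{\mathsf{Jump}}
\newcommand\Loop{\mathsf{Loop}}
\newcommand\Thr{\mathsf{Th}}
\newcommand\Cnt{\mathsf{Cnt}}
\newcommand\parbf[1]{\smallskip\noindent\textbf{#1}}

\title{A Polynomial Translation from B\"uchi Automata\\ to the $\Delta_2$ Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By McNaughton's theorem, every omega-regular language is a Boolean combination of co-B\"uchi languages.
The syntactic counterpart of this theorem is the $\Delta_2$ normal form: a weak alternating automaton whose paths switch at most once between accepting and rejecting states.
For LTL, this form can be computed directly.
For general omega-regular specifications, the known route goes through determinization.
It is exponential for B\"uchi automata and doubly exponential for linear dynamic logic (LDL) and alternating automata.

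We show that every nondeterministic B\"uchi automaton can be translated into the $\Delta_2$ normal form in polynomial time.
For $n$ states, the result is a chain of co-B\"uchi languages described by $O(n^6)$ alternating states in total.
The same number of states suffices to compute the natural colors of the language.
It follows that alternating parity automata have normal forms of singly exponential size.
For LDL and weak alternating automata, we give a second translation in which each level of the chain has only linearly many states.
It carries the advice method of Esparza, K\v{r}et\'insk\'y, and Sickert from LTL to all omega-regular languages.
Finally, we prove that the exact cost of normalizing LDL is $2^{\Theta(n)}$.
\end{abstract}

\section{Introduction}

Normal forms reduce reasoning about a class of objects to reasoning about a few simple ones.
For omega-regular languages, the basic normal form is due to McNaughton~\cite{McN66}: each of them is a Boolean combination of deterministic B\"uchi languages, or equivalently of co-B\"uchi languages.
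Chains of co-B\"uchi automata (COCOA)~\cite{ES22} give a canonical version of this decomposition.

The decomposition is traditionally obtained by determinization~\cite{Saf88}.
For LTL, Esparza, K\v{r}et\'insk\'y, Rubio, and Sickert~\cite{EKS20,SE20,ERS24} showed that it can be computed first.
They rewrite a formula, at singly exponential cost, into the class $\Delta_2$.
This class corresponds to weak alternating automata with at most one alternation between accepting and rejecting states.
Such automata can be determinized by the breakpoint construction alone.
The normal form is now the first step of synthesis tools~\cite{ERS24,KMP26} and of translations into finite-trace formalisms~\cite{WPGV26}.

These procedures depend on the syntax of LTL.
Ehlers and Khalimov~\cite{EK26} point out this limitation and give a decomposition that works for all weak alternating automata, hence for LDL.
However, they build deterministic automata level by level, and their chain has doubly exponential size.
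Every omega-regular language is known to have a $\Delta_2$ automaton, but the proof again starts from a deterministic automaton~\cite{SE20,ERS24}.
To our knowledge, the best bounds are therefore $2^{O(n\log n)}$ states for nondeterministic B\"uchi automata (NBA) and doubly exponentially many for alternating automata.
So we ask: ``\emph{Is the blow-up in McNaughton's theorem caused by the decomposition, or only by determinism?}''

In this paper, we prove that it is caused only by determinism.
\emph{Every NBA can be translated in polynomial time into an equivalent $\Delta_2$ automaton} (Theorem~\ref{thm:main}).
This removes one exponential from the normalization of every formalism that is handled through B\"uchi automata.
For LDL and weak alternating automata, the remaining exponential is unavoidable.
The ideas are as follows.

\paragraph*{NBA$\,\to\,\Delta_2$}
We parse the input word in rounds, each of which merges adjacent blocks of the previous one.
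Whether a position remains a block boundary depends only on the transition matrices of the next four blocks.
The parsing is thus determined by the future, and all branches of an alternating automaton agree on it without communicating.
The matrices of the next blocks can be tested one bit at a time, which needs only polynomially many states.
We show that the parsing stops within $O(n^4)$ rounds.
In the last round that has infinitely many blocks, two late blocks determine the states from which the rest of the word is accepted.
The levels of our chain correspond to the rounds.

\paragraph*{LDL$\,\to\,\Delta_2$}
A weak alternating automaton is a stack of least and greatest fixpoints.
We turn all of them into greatest fixpoints, using one number of advice per layer.
This number is the limit inferior of the number of states of the layer, or of its dual, that accept the current suffix.
Whenever the count equals its limit inferior, we can certify that a state rejects by exhibiting enough other states that accept.
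This happens infinitely often, which is enough to pin down the least fixpoint.

\paragraph*{Paper structure.}
Section~\ref{sec:prelims} fixes notation and recalls known facts.
Section~\ref{sec:nba} gives the translation NBA$\,\to\,\Delta_2$ and applies it to natural colors.
Section~\ref{sec:ldl} gives the translation LDL$\,\to\,\Delta_2$ and the lower bound.
Section~\ref{sec:related} discusses earlier work and the origin of our tools, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelims}

For a word $w=w_0w_1\ldots\in\Sigma^\omega$, we write $w[s{:}t]$ for $w_s\ldots w_{t-1}$ and $w[t{:}]$ for the suffix starting at $t$.
An NBA has a set of initial states and a set of accepting transitions.
A run is accepting if it takes accepting transitions infinitely often.

\subsection{Weak alternating automata}

Let $\mc B^+(Q)$ be the set of positive Boolean formulas over $Q$, including $\true$ and $\false$.
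A \emph{weak alternating automaton} has a finite set $Q$ of states, an initial formula $\iota\in\mc B^+(Q)$, and a transition function $\delta:Q\times\Sigma\to\mc B^+(Q)$.
The states are partitioned into nonempty \emph{layers} $Q_1,\ldots,Q_d$, each of which is \emph{accepting} or \emph{rejecting}.
The transitions of a state in $Q_i$ mention only states in $Q_1\cup\dots\cup Q_i$.
We extend $\delta$ to formulas by substitution.

We use the standard fixpoint description of the semantics.
Fix a word $w$.
A \emph{valuation} says which states hold at which positions.
The semantics is the valuation that solves
\[
  q\text{ holds at }t \iff \delta(q,w_t)\text{ holds at }t+1
\]
layer by layer, with the greatest solution on accepting layers and the least solution on rejecting layers.
Whether $q$ holds at $t$ depends only on $w[t{:}]$.
The language $L(\theta)$ of a formula $\theta$ consists of the words on which $\theta$ holds at $0$.
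The automaton recognizes $L(\iota)$.

A valuation of a layer is \emph{closed} if it satisfies the direction $\Leftarrow$ above, and \emph{supported} if it satisfies $\Rightarrow$.
By the Knaster--Tarski theorem, the least solution is contained in every closed valuation, and the greatest solution contains every supported one.

The \emph{dual} automaton has states $\bar q$.
It swaps $\wedge$ with $\vee$, $\true$ with $\false$, and accepting with rejecting.
The dual $\bar\theta$ of a formula holds exactly where $\theta$ does not.
We write $\F\theta$ for a new rejecting state with $\delta(\F\theta,a)=\delta(\theta,a)\vee\F\theta$.
Similarly, $\G\theta$ is a new accepting state with $\delta(\G\theta,a)=\delta(\theta,a)\wedge\G\theta$.
These states mean ``eventually $\theta$'' and ``always $\theta$''.

\begin{fact}[\cite{FZ17}]\label{fact:ldl}
Every LDL formula $\varphi$ has an equivalent weak alternating automaton with $O(|\varphi|)$ states.
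\end{fact}

\subsection{The normal form and alternating chains}

A weak alternating automaton is $\Sigma_2$ if the transitions of its accepting states mention only accepting states.
It is $\Delta_2$ if every path of its transition graph switches at most once between accepting and rejecting states.
The latter class is called AWW[2] in~\cite{SE20,ERS24}.
The part of a $\Delta_2$ automaton that is reachable from a single state is $\Sigma_2$ or has a $\Sigma_2$ dual.

\begin{fact}[\cite{MH84,SE20}]\label{fact:dca}
A $\Sigma_2$ automaton with $m$ states has an equivalent deterministic co-B\"uchi automaton with $2^{2^{O(m)}}$ states.
\end{fact}

An \emph{alternating chain} is a $\Sigma_2$ automaton together with formulas $\theta^1,\ldots,\theta^k$, called \emph{levels}, such that $L(\theta^1)\supseteq\dots\supseteq L(\theta^k)$.
Put $\theta^0=\true$ and $\theta^{k+1}=\false$.
The chain accepts $w$ if the largest $i$ with $w\in L(\theta^i)$ is even.
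A chain with $m$ states gives an equivalent $\Delta_2$ automaton with $2m$ states: add the dual automaton and use the initial formula $\bigvee_{\text{even }i\le k}(\theta^i\wedge\overline{\theta^{i+1}})$.

\subsection{Finite semigroups}

Let $S$ be a finite semigroup, and let $S^1$ be $S$ with an identity adjoined if it has none.
We write $x\gR y$ if $xS^1=yS^1$, and $x\gL y$ if $S^1x=S^1y$.
We write $x\le_\gJ y$ if $x\in S^1yS^1$, and $<_\gJ$ for the strict part of this preorder.
An element $e$ is \emph{idempotent} if $ee=e$.

\emph{Regrouping} an infinite sequence over $S$ means splitting it into nonempty finite segments and replacing each segment by its product.
Let $\approx$ be the equivalence generated by regrouping.
It is preserved by putting the same element in front of both sequences.
We write $f^\omega$ for the sequence $f,f,\ldots$.

\begin{fact}[see \cite{PP04}]\label{fact:green}
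In a finite semigroup:
\begin{enumerate}
\item[(a)] $x\gR y$ implies $zx\gR zy$, and $x\gL y$ implies $xz\gL yz$;
\item[(b)] $x\le_\gJ xy$ implies $xy\gR x$, and $y\le_\gJ xy$ implies $xy\gL y$;
\item[(c)] every element has an idempotent power;
\item[(d)] every infinite sequence can be regrouped into $(p,f^\omega)$ with $pf=p$ and $ff=f$.
\end{enumerate}
\end{fact}

Let $\ell(S)$ be the largest length of a chain $e_1>_\gJ\dots>_\gJ e_\ell$ of idempotents of $S$.

\begin{fact}[\cite{Jec21}]\label{fact:jecker}
If $S$ is a semigroup of Boolean $m\times m$ matrices, then $\ell(S)\le(m^2+m+2)/2$.
\end{fact}

Jecker proves this for the monoid of all such matrices.
He also shows that $\ell$ of a monoid is the largest $j$ for which $(\{1,\ldots,j\},\max)$ embeds into it.
Hence the bound passes to submonoids.
It passes to subsemigroups because adjoining the identity does not decrease $\ell$.

\subsection{Transition matrices}\label{sec:matrices}

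Let $\mc A$ be an NBA with state set $Q$ and $|Q|=n$.
On $\{0,1,2\}$, let $c\otimes c'$ be $0$ if $c$ or $c'$ is $0$, and $\max(c,c')$ otherwise.
Let $M_n$ be the monoid of all $Q\times Q$ matrices over $\{0,1,2\}$, with
$(xy)(p,q)=\max_o x(p,o)\otimes y(o,q)$.
The \emph{transition morphism} $h:\Sigma^+\to M_n$ is defined as usual.
The entry $h(u)(p,q)$ is $2$ if some path from $p$ to $q$ on $u$ takes an accepting transition, $0$ if there is no path at all, and $1$ otherwise.

An element of $M_n$ takes $2n^2$ bits.
The map
$x\mapsto\left(\begin{smallmatrix}[x\ge1]&[x=2]\\0&[x\ge1]\end{smallmatrix}\right)$
embeds $M_n$ into the Boolean $2n\times2n$ matrices.
So $\ell(M_n)\le2n^2+n+1$.

Let $\acc(x_1,x_2,\ldots)$ be the set of states $q_1$ for which there are $q_2,q_3,\ldots$ such that $x_i(q_i,q_{i+1})$ is never $0$ and is $2$ infinitely often.
This set is invariant under regrouping, hence under $\approx$.
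The set $\acc(h(u_1),h(u_2),\ldots)$ consists of the states from which $\mc A$ accepts $u_1u_2\ldots$.

\section{Translating NBA into $\Delta_2$}\label{sec:nba}

We first define the parsing and show that it has few rounds.
We then build an alternating automaton that reads off its blocks, and use it to assemble the chain.
In Sections~\ref{sec:parsing} and~\ref{sec:parser}, $h:\Sigma^+\to S$ is any morphism into a finite semigroup.
The elements of $S$ are encoded by distinct strings of $b\ge1$ bits and ordered lexicographically.

\subsection{Parsing an infinite word}\label{sec:parsing}

A pair $(x,y)$ is \emph{smooth} if $xy\gR x$ and $xy\gL y$.
Intuitively, multiplying a smooth pair loses no information.
The following lemma is a variant of classical facts on linked pairs~\cite{PP04}.

\begin{lemma}\label{lem:smooth}
Let $(x_i,x_{i+1})$ be smooth for all $i\ge1$, and let $u\in S^1$ satisfy $x_1x_2u=x_1$.
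Then $e=x_2u$ is idempotent and $(x_1,x_2,\ldots)\approx(x_1,e^\omega)$.
\end{lemma}

\begin{proof}
Choose $v\in S^1$ with $vx_1x_2=x_2$.
Then $e=vx_1x_2u=vx_1$, so $ex_2=x_2$ and $ee=ex_2u=e$.
In particular, $e\gR x_2$.

By Fact~\ref{fact:green}(a) and induction, $x_i\cdots x_j\gR x_i$ and $x_i\cdots x_j\gL x_j$ whenever $i\le j$.
Regroup $(x_2,x_3,\ldots)$ into $(p,f^\omega)$ with $pf=p$, where $p=x_2\cdots x_i$ and $f=x_{i+1}\cdots x_j$.
Then $p=pf\gL x_j\gL f$, so $f=zp$ for some $z\in S^1$.
Put $g=pz$.
We have $gp=pf=p$ and $gg=gpz=g$.
Thus $g$ is an idempotent with $g\gR p\gR x_2\gR e$.
Since both $e$ and $g$ are idempotent, this gives $eg=g$ and $ge=e$.
Therefore, omitting $z$ if it is the adjoined identity,
\[
  (p,f^\omega)\approx(p,z,p,z,\ldots)\approx g^\omega\approx(g,e,g,e,\ldots)\approx e^\omega.\qedhere
\]
\end{proof}

We can thus stop parsing once all adjacent pairs are smooth.
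We can also stop once all blocks are equal.
A single test covers both cases.
Let $\bot$ be a new element below all elements of $S$.
Define $\key(x,y)=\bot$ if $(x,y)$ is smooth, and $\key(x,y)=x$ otherwise.
Let $\cut(x_1,x_2,x_3,x_4)$ be the predicate
\[
  \key(x_1,x_2)>\key(x_2,x_3)\quad\text{and}\quad\key(x_2,x_3)\le\key(x_3,x_4).
\]

\begin{definition}[cuts and blocks]\label{def:cuts}
For a word $w$, we define sets $C_0\supseteq C_1\supseteq\dots$ of positions, starting with $C_0=\mathbb N$.
Let $t_1<t_2<\dots$ be the finite or infinite list of elements of $C_r$.
\begin{itemize}
\item The \emph{$r$-blocks} are the elements $x_i=h(w[t_i{:}t_{i+1}])$.
\item The \emph{$r$-keys} are the values $\key(x_i,x_{i+1})$.
\item The position $t_i$ belongs to $C_{r+1}$ if and only if $x_i,\ldots,x_{i+3}$ exist and satisfy $\cut$.
\end{itemize}
\end{definition}

\begin{example}
Let $S=\{0,1\}$ with multiplication, $h(a)=1$, and $h(c)=0$.
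The smooth pairs are $(0,0)$ and $(1,1)$.
On a word ending in $a^\omega$, the $0$-keys are eventually $\bot$, so $C_1$ is finite.
On $a^2ca^3ca^4c\ldots$, the $0$-keys are $\bot,1,0,\bot,\bot,1,0,\ldots$, so $C_1$ consists of the positions of $c$.
All $1$-blocks equal $0$, and $C_2$ is empty.
Note that blocks of the same round can have unbounded length.
\end{example}

\begin{lemma}\label{lem:cuts}
For every word and every $r$:
\begin{enumerate}
\item[(a)] Every $(r+1)$-block is a product of at least two consecutive $r$-blocks, and the first two of them form a pair that is not smooth.
\item[(b)] If $C_r$ is infinite, then $C_{r+1}$ is finite if and only if the $r$-keys are eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k_i=\key(x_i,x_{i+1})$.

(a) Let $t_i\in C_{r+1}$.
Then $k_i>k_{i+1}$, so $k_i\ne\bot$.
Also $k_{i+1}\le k_{i+2}$, so $t_{i+1}\notin C_{r+1}$.

(b) Eventually constant keys give finitely many cuts.
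Otherwise, since keys come from a finite order, there are infinitely many descents $k_i>k_{i+1}$.
Every maximal run of consecutive descents is finite, and its last descent gives a cut.
\end{proof}

The next lemma is the reason why the translation is polynomial.

\begin{lemma}\label{lem:height}
If $H\ge(\ell(S)+1)(b+2)$, then $|C_H|\le1$ for every word.
\end{lemma}

\begin{proof}
The \emph{depth} of $x\in S$ is the largest $j\ge0$ for which there are idempotents $e_1>_\gJ\dots>_\gJ e_j\ge_\gJ x$.
Depth is at most $\ell(S)$, and it does not decrease when we go down in $\le_\gJ$.
If $e<_\gJ x$ and $e$ is idempotent, then $e$ has strictly larger depth than $x$.

Suppose that all $r$-blocks have depth at least $j$.
We show that every $(r+b+2)$-block $X$ has depth at least $j+1$.
By Lemma~\ref{lem:cuts}(a), $X$ is a product $y_1\cdots y_m$ of $m\ge2^{b+1}>|S|$ consecutive $(r+1)$-blocks.
So two prefixes have the same product, say $p=y_1\cdots y_i=y_1\cdots y_{i'}$ with $1\le i<i'$.
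Let $e$ be an idempotent power of $y_{i+1}\cdots y_{i'}$.
Then $p=pe$.
Let $x,x'$ be the first two $r$-blocks of $y_{i+1}$.
We get
\[
  X\le_\gJ p\le_\gJ e\le_\gJ y_{i+1}\le_\gJ xx'.
\]
The pair $(x,x')$ is not smooth.
By Fact~\ref{fact:green}(b), $xx'<_\gJ x$ or $xx'<_\gJ x'$.
In both cases $e$ lies strictly below an $r$-block.
Hence $e$, and therefore $X$, has depth at least $j+1$.

By induction, every $j(b+2)$-block has depth at least $j$.
So no such block exists for $j=\ell(S)+1$.
\end{proof}

Fix such an $H$.
The \emph{top round} of a word is the largest $r$ for which $C_r$ is infinite.
It is smaller than $H$.
By Lemma~\ref{lem:cuts}(b), it is the only round in which the keys form an infinite, eventually constant sequence.

\subsection{The parser automaton}\label{sec:parser}

Fix a word $w$, a round $r$, and a position $t$.
Let $t_1<t_2<\dots$ now denote the elements of $C_r$ that are greater than $t$, and put $t_0=t$.
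For $1\le j\le4$, the \emph{register} $B_{r,j}(t)$ is $h(w[t_{j-1}{:}t_j])$.
It is undefined if $t_j$ does not exist.
When $t\in C_r$, the registers contain the next four $r$-blocks.
For $j>1$, we have
\begin{equation}\label{eq:reg}
\begin{aligned}
  B_{r,1}(t)&=h(w_t), & B_{r,j}(t)&=B_{r,j-1}(t+1) &&\text{if }t+1\in C_r,\\
  B_{r,1}(t)&=h(w_t)\,B_{r,1}(t+1),\quad & B_{r,j}(t)&=B_{r,j}(t+1) &&\text{if }t+1\notin C_r.
\end{aligned}
\end{equation}
In each equation, one side is defined if and only if the other is.

A \emph{literal} $\beta$ is one of the $2b$ statements ``bit $i$ is $0$'' and ``bit $i$ is $1$''.
The parser has a state $\langle r,j,\beta\rangle$ for each $r<H$, each $1\le j\le4$, and each literal $\beta$.
Its intended meaning is that $B_{r,j}(t)$ is defined and satisfies $\beta$.

Since both values of each bit have a state, every test on registers becomes a positive formula.
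Let $P$ be a predicate whose arguments are among $x_1,\ldots,x_4$, given as a Boolean formula over their bits in negation normal form.
We obtain $\enc P_r$ in two steps.
First, replace each literal $\beta$ on $x_j$ by $\langle r,j,\beta\rangle$.
Second, for each argument $x_j$ of $P$, add the conjunct $\bigvee_\beta\langle r,j,\beta\rangle$, which we call a \emph{guard}.
Let
\[
  \Yes_r=\bigwedge_{i<r}\enc{\cut}_i,\qquad
  \No_r=\bigvee_{i<r}\enc{\neg\cut}_i .
\]

\begin{definition}[parser]\label{def:parser}
All states of the parser are rejecting.
With $j>1$, its transitions are
\begin{align*}
  \delta(\langle r,1,\beta\rangle,a)&=\big(\Yes_r\wedge\beta(h(a))\big)\vee\big(\No_r\wedge\enc{\beta(h(a)\,x_1)}_r\big),\\
  \delta(\langle r,j,\beta\rangle,a)&=\big(\Yes_r\wedge\langle r,j-1,\beta\rangle\big)\vee\big(\No_r\wedge\langle r,j,\beta\rangle\big).
\end{align*}
Here $\beta(h(a))$ is the constant $\true$ or $\false$.
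\end{definition}

\begin{lemma}\label{lem:parser}
For every word, every $r<H$, and every position $t$:
\begin{enumerate}
\item[(a)] If $\langle r,j,\beta\rangle$ holds at $t$, then $B_{r,j}(t)$ is defined and satisfies $\beta$.
If $\Yes_r$ holds at $t$, then $t\in C_r$.
If $\No_r$ holds at $t$, then $t\notin C_r$.
\item[(b)] If $C_r$ is infinite, then the converses of these three implications hold as well.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation that gives each state its intended meaning.
Under $\nu$, the formula $\enc P_r$ is true at $t$ exactly when the registers for the arguments of $P$ are defined and satisfy $P$.

(a) Under $\nu$, $\Yes_r$ implies $t\in C_r$, by induction on $r$ and Definition~\ref{def:cuts}.
Next, suppose that $\enc{\neg\cut}_i$ is true at $t$ under $\nu$.
Either $t\notin C_i$, or the registers are the next four $i$-blocks and violate $\cut$.
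In both cases $t\notin C_{i+1}$.
So under $\nu$, $\No_r$ implies $t\notin C_r$.
Together with~\eqref{eq:reg}, this shows that $\nu$ is closed.
Hence the semantics is contained in $\nu$.
The claims follow because $\Yes_r$ and $\No_r$ are positive.

(b) We use induction on $r$.
For $i<r$, the set $C_i$ is infinite.
So all registers of round $i$ are defined, and the states of round $i$ agree with $\nu$.
If $t\in C_r$, then $\enc\cut_i$ holds at $t$ for all $i<r$.
If $t\notin C_r$, then $t\in C_i\setminus C_{i+1}$ for some $i<r$, and $\enc{\neg\cut}_i$ holds at $t$.
This proves the converses for $\Yes_r$ and $\No_r$.

For the states of round $r$, we use an inner induction on the distance $t_j-t$, for all $t$, $j$, and $\beta$ at once.
Suppose that $B_{r,j}(t)$ satisfies $\beta$.
The register on the right of the relevant equation in~\eqref{eq:reg}, if there is one, ends at the same position $t_j$ and is taken at $t+1$.
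By the inner hypothesis and (a), all its states agree with $\nu$ at $t+1$.
So the corresponding disjunct of $\delta(\langle r,j,\beta\rangle,w_t)$ holds at $t+1$.
\end{proof}

We add the dual of the parser, whose states are all accepting.
For $r<H$, we then add the states
\[
  \Fin_r=\F\G\,\overline{\Yes_r},\qquad
  \Steady_r=\G\,\overline{\Yes_r\wedge\enc{\key(x_1,x_2)\ne\key(x_2,x_3)}_r},
\]
and we put $\Fin_H=\true$.
The result is a $\Sigma_2$ automaton with $O(bH)$ states.
It remains $\Sigma_2$ when further rejecting states are added on top.

\begin{lemma}\label{lem:top}
Let $r^\star$ be the top round of a word.
\begin{enumerate}
\item[(a)] $\Fin_r$ holds if and only if $r>r^\star$.
\item[(b)] For $r<r^\star$, the formula $\Yes_r\wedge\Steady_r$ holds nowhere.
\item[(c)] For $r=r^\star$, it holds exactly at those $t\in C_r$ from which the $r$-keys are constant.
These are all but finitely many elements of $C_r$.
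From such a $t$ on, either all adjacent $r$-blocks form smooth pairs, or all $r$-blocks equal one element $x$ such that $(x,x)$ is not smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parser}, $\Yes_r$ holds infinitely often exactly when $C_r$ is infinite, which gives (a).
For $r\le r^\star$, the same lemma shows that $\Yes_r\wedge\Steady_r$ holds at $t$ exactly when $t\in C_r$ and the $r$-keys are constant from $t$ on.
Now (b) and (c) follow from Lemma~\ref{lem:cuts}(b).
The two cases in (c) are those of the constant key $\bot$ and of a constant key $x\in S$.
\end{proof}

Call formulas $\Acc_0,\ldots,\Acc_{H-1}$ \emph{adequate} for a language $K$ if the following holds for every word $w$ with top round $r^\star$ and every $r\le r^\star$:
\[
  w\in L(\Acc_r)\iff r=r^\star\text{ and }w\in K.
\]

\begin{lemma}\label{lem:chain}
If the formulas $\Acc_r$ are adequate for $K$ and the automaton is $\Sigma_2$, then
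\[
  \theta^{2(H-r)-1}=\Fin_{r+1},\qquad\theta^{2(H-r)}=\Fin_r\vee\Acc_r\qquad(0\le r<H)
\]
is an alternating chain for $K$.
\end{lemma}

\begin{proof}
Fix $w$.
Both formulas hold for $r>r^\star$, and neither holds for $r<r^\star$.
For $r=r^\star$, the first holds, and the second holds exactly when $w\in K$.
So the levels that contain $w$ form an initial segment, whose length is even exactly when $w\in K$.
\end{proof}

\subsection{Procedure to translate NBA into $\Delta_2$}

Let $\mc A$ be an NBA with $n$ states, and let $h$ be its transition morphism.
We take $S=M_n$, $b=2n^2$, and $H=(2n^2+n+2)(2n^2+2)$.

We first check that the tests on matrices have small formulas.
For $x_1,x_2\in M_n$, there is an entrywise largest matrix $u$ with $x_1x_2u\le x_1$, namely
\[
  u(p,q)=\max\{c\mid (x_1x_2)(o,p)\otimes c\le x_1(o,q)\text{ for all }o\in Q\}.
\]
Since multiplication is monotone, $x_1x_2\gR x_1$ holds if and only if $x_1x_2u=x_1$ for this $u$.
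The test for $\gL$ is symmetric.
For $q\in Q$, let $\mathit{good}_q(x_1,x_2)$ say that $(x_1,x_2)$ is smooth and that some $p$ satisfies $x_1(q,p)\ge1$ and $(x_2u)(p,p)=2$.
Products, smoothness, comparisons of keys, and $\mathit{good}_q$ are all defined by a constant number of nested conjunctions and disjunctions over states or bit positions.
So they have formulas that can be written down in polynomial time.

\begin{lemma}\label{lem:good}
If $(x_i,x_{i+1})$ is smooth for all $i\ge1$, then $q\in\acc(x_1,x_2,\ldots)$ if and only if $\mathit{good}_q(x_1,x_2)$.
\end{lemma}

\begin{proof}
Let $e=x_2u$, so that $x_1e=x_1$.
By Lemma~\ref{lem:smooth}, $e$ is idempotent and the set equals $\acc(x_1,e^\omega)$.
If $x_1(q,p)\ge1$ and $e(p,p)=2$, then $q,p,p,\ldots$ witnesses membership.
Conversely, in any witness $q,p_1,p_2,\ldots$ there are $i<j$ with $p_i=p_j=p$ and an entry $2$ in between.
Then $x_1(q,p)=(x_1e^{i-1})(q,p)\ge1$ and $e(p,p)=e^{j-i}(p,p)=2$.
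\end{proof}

\parbf{Procedure \textsc{NBAtoChain}.}
\begin{enumerate}
\item Construct the parser, its dual, and the states $\Fin_r$ and $\Steady_r$.
\item For $r<H$, $q,p\in Q$, and $c\in\{1,2\}$, add a rejecting state $\Loop_{r,q}(p,c)$.
On a letter $a$, its transition is the disjunction, over all $p'$ with $c'=c\otimes h(a)(p,p')\ne0$, of
\[
  \Loop_{r,q}(p',c')\vee\big([p'=q\text{ and }c'=2]\wedge\Yes_r\big).
\]
The bracket denotes a Boolean constant.
\item For $r<H$ and $q\in Q$, define the formula
\[
  \Jump_{r,q}=\Yes_r\wedge\Steady_r\wedge\Big(\enc{\mathit{good}_q}_r\vee\big(\enc{(x_1,x_2)\text{ is not smooth}}_r\wedge\Loop_{r,q}(q,1)\big)\Big).
\]
Add a rejecting state $\Run_{r,q}$ with
\[
  \delta(\Run_{r,q},a)=\delta(\Jump_{r,q},a)\vee\bigvee_{q':\,h(a)(q,q')\ge1}\Run_{r,q'}.
\]
\item Let $\Acc_r$ be the disjunction of $\Run_{r,q}$ over the initial states $q$ of $\mc A$.
Return the chain of Lemma~\ref{lem:chain}.
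\end{enumerate}

\begin{theorem}\label{thm:main}
Given an NBA $\mc A$ with $n$ states, \textsc{NBAtoChain} runs in time polynomial in $n$ and $|\Sigma|$.
It returns an alternating chain for $L(\mc A)$ with $O(n^4)$ levels and $O(n^6)$ states.
Hence $L(\mc A)$ and its complement have $\Delta_2$ automata with $O(n^6)$ states, computable in polynomial time.
\end{theorem}

\begin{proof}
There are $H=O(n^4)$ rounds.
Each contributes $O(n^2)$ states, and all formulas can be written down in polynomial time.
All states added in Steps 2 and 3 are rejecting, so the automaton is $\Sigma_2$.
By Lemma~\ref{lem:chain}, it remains to prove adequacy for $L(\mc A)$.

Fix $w$ with top round $r^\star$, and let $r\le r^\star$.
Then $\Yes_r$ holds exactly on $C_r$.
So $\Loop_{r,q}(q,1)$ holds at $t$ if and only if $h(w[t{:}t'])(q,q)=2$ for some $t'\in C_r$ with $t'>t$.
Moreover, $w\in L(\Acc_r)$ if and only if $\Jump_{r,q}$ holds at some $t$ for a state $q$ that $\mc A$ can reach on $w[0{:}t]$.

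Suppose that such $t$ and $q$ exist.
By Lemma~\ref{lem:top}, $r=r^\star$ and one of the two cases of Lemma~\ref{lem:top}(c) applies at $t$.
\begin{itemize}
\item If all pairs are smooth, then $\mathit{good}_q$ holds for the next two blocks.
By Lemma~\ref{lem:good}, $\mc A$ accepts $w[t{:}]$ from $q$.
\item Otherwise all blocks equal some $x$, and $\Loop_{r,q}(q,1)$ holds at $t$.
So $x^m(q,q)=2$ for some $m\ge1$, and again $\mc A$ accepts $w[t{:}]$ from $q$.
\end{itemize}
In both cases $w\in L(\mc A)$.

Conversely, let $r=r^\star$ and take an accepting run on $w$.
Some state $q$ occurs in this run at infinitely many positions of $C_r$.
Choose such a position $t$ at which $\Yes_r\wedge\Steady_r$ holds.
In the smooth case, $\mathit{good}_q$ holds by Lemma~\ref{lem:good}.
In the other case, the run itself witnesses $\Loop_{r,q}(q,1)$.
So $\Jump_{r,q}$ holds at $t$.
\end{proof}

An alternating parity automaton with $n$ states, one-way or two-way, has an equivalent NBA with $2^{\mathit{poly}(n)}$ states~\cite{DK08}.
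This gives the following.

\begin{corollary}\label{cor:apw}
Every one-way or two-way alternating parity word automaton with $n$ states has an equivalent one-way $\Delta_2$ automaton with $2^{\mathit{poly}(n)}$ states.
\end{corollary}

\subsection{Natural colors}

The chain above depends on $\mc A$.
We now show that the canonical colors of $L(\mc A)$ can be computed with equally few states.
The construction works for any finite semigroup.
A morphism $h$ \emph{saturates} a language $K$ if, for nonempty words $u_i$, the membership of $u_0u_1\ldots$ in $K$ depends only on the sequence $h(u_0),h(u_1),\ldots$.

\begin{theorem}\label{thm:semigroup}
Let $h:\Sigma^+\to S$ be a surjective morphism, where $|S|\le2^b$ and $b\ge1$.
There is a $\Sigma_2$ automaton with $O(\ell(S)\,b^2)$ states over which every language saturated by $h$ has an alternating chain.
\end{theorem}

\begin{proof}
Let $V$ be the set of $\approx$-classes of infinite sequences over $S$.
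By Fact~\ref{fact:green}(d), $|V|\le|S|^2$, so we encode $V$ with $2b$ bits.
For $x\in S$ and $v\in V$, let $x\cdot v$ be the class obtained by putting $x$ in front.
For a word $w$, let $[w]$ be the class of $h(w_0),h(w_1),\ldots$.

Let $K$ be saturated.
Since $h$ is surjective, every sequence is the image of a factorization of some word.
Whether that word lies in $K$ depends only on the sequence and is unchanged by regrouping.
So $[w]$ determines whether $w\in K$.

For a smooth pair $(x_1,x_2)$, fix $u\in S^1$ with $x_1x_2u=x_1$, and let $\mathit{val}(x_1,x_2)$ be the class of $(x_1,(x_2u)^\omega)$.
For any other pair, let it be the class of $x_1^\omega$.
At each position $t$ described in Lemma~\ref{lem:top}(c), the value of $\mathit{val}$ on the next two blocks is $[w[t{:}]]$.
In the smooth case, this is Lemma~\ref{lem:smooth}.

Take the automaton of Section~\ref{sec:parser} with $H=(\ell(S)+1)(b+2)$.
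For each $r<H$ and each of the $4b$ literals $\gamma$ on $V$, add a rejecting state $\langle r,\gamma\rangle$.
For a predicate $P(v)$ on $V$, build $\enc P'_r$ over these states as before, including the guard.
Let
\[
  \delta(\langle r,\gamma\rangle,a)=\delta\big(\Yes_r\wedge\Steady_r\wedge\enc{\gamma(\mathit{val}(x_1,x_2))}_r,\;a\big)\vee\enc{\gamma(h(a)\cdot v)}'_r.
\]
For $r<r^\star$, the first disjunct never holds.
Because of the guard, the empty valuation of the states $\langle r,\gamma\rangle$ is closed, so none of them holds anywhere.

For $r=r^\star$, the valuation ``$[w[t{:}]]$ satisfies $\gamma$'' is closed, so it contains the semantics.
By the first disjunct, the two agree at infinitely many positions.
By the second, agreement at $t+1$ implies agreement at $t$.
So they agree everywhere.

Hence the formulas $\Acc_r=\enc{v\in\{[w]\mid w\in K\}}'_r$ are adequate for $K$, and Lemma~\ref{lem:chain} applies.
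\end{proof}

We recall natural colors~\cite{ES22} in the formulation of~\cite{EK26}.
Fix an omega-regular language $L$.
The \emph{suffix language} of a finite word $u$ is $\{w\mid uw\in L\}$.
Let $J$ be an infinite set of positions.
An \emph{injection} into $w$ at $J$ inserts a finite, possibly empty word $z_t$ before each position $t\in J$, such that $w[0{:}t]\,z_t$ and $w[0{:}t]$ have the same suffix language.
Put $L^0=\Sigma^\omega$.
For $i\ge1$, let $K^i$ be $L^{i-1}\cap L$ if $i$ is even and $L^{i-1}\setminus L$ if $i$ is odd.
Then $L^i$ consists of the words $w\in L^{i-1}$ such that, for every infinite $J$, some injection into $w$ at $J$ yields a word of $K^i$.
The nonempty languages among $L^1,L^2,\ldots$ are the levels of the COCOA for $L$.
The \emph{natural color} of $w$ is the largest $i$ with $w\in L^i$.

\begin{lemma}\label{lem:saturate}
If a morphism $h$ into a finite semigroup saturates $L$, then it saturates every $L^i$.
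\end{lemma}

\begin{proof}
We use induction on $i$, so $h$ saturates $L^{i-1}$ and $K^i$.
Let $u_0u_1\ldots\in L^i$ and $h(v_j)=h(u_j)$ for all $j$.
Then $v=v_0v_1\ldots$ lies in $L^{i-1}$.
After regrouping both words, the images are $(p,f^\omega)$ with $pf=p$ and $ff=f$.
All finite words with image $p$ have the same suffix language $M$.
Injecting at the factor boundaries gives a word $u_0z_1u_1z_2u_2\ldots\in K^i$, where each $z_j$ leads from suffix language $M$ back to $M$.

Let $J$ be any infinite set.
Choose positions of $J$ in factors $v_{m_1},v_{m_2},\ldots$ with $1\le m_1<m_2<\dots$.
Write $v_{m_j}=v_j'v_j''$, where $v_j''$ starts at the chosen position.
Insert $v_j''z_jv_j'$ there, and insert the empty word at the other positions of $J$.
This is an injection, because the suffix language is $M$ before $v_j'$, after $v_j''$, and after $z_j$.
The result is
\[
  (v_0\ldots v_{m_1})\,z_1\,(v_{m_1}\ldots v_{m_2})\,z_2\,(v_{m_2}\ldots v_{m_3})\ldots.
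\]
The bracketed factors have images $p,f,f,\ldots$, so this word lies in $K^i$.
Hence $v\in L^i$.
\end{proof}

\begin{corollary}\label{cor:colors}
For every NBA $\mc A$ with $n$ states, there is one $\Delta_2$ automaton with $O(n^6)$ states that recognizes each level of the COCOA for $L(\mc A)$ by a suitable choice of the initial formula.
\end{corollary}

\begin{proof}
The transition morphism $h$ saturates $L(\mc A)$.
Apply Lemma~\ref{lem:saturate} and Theorem~\ref{thm:semigroup} to $S=h(\Sigma^+)$.
By Fact~\ref{fact:jecker} and Section~\ref{sec:matrices}, both $\ell(S)$ and $b$ are $O(n^2)$.
Finally, add the dual automaton.
\end{proof}

Unlike Theorem~\ref{thm:main}, these results bound only the number of states.
The Boolean formulas in Corollary~\ref{cor:colors} may have size $2^{O(n^2)}$.

\section{Translating LDL into $\Delta_2$}\label{sec:ldl}

\subsection{High-level idea}

Theorem~\ref{thm:main} and the breakpoint construction~\cite{MH84} already normalize weak alternating automata with $2^{O(n)}$ states.
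However, applying Fact~\ref{fact:dca} to that result gives only a triply exponential bound for determinization.
We now construct a chain in which each level uses only $O(n)$ states.

Fix a weak alternating automaton $\mc A$ with $n$ states and layers $Q_1,\ldots,Q_d$, and add its dual.
Let $G_i$ be the accepting one of the two layers $Q_i$ and $\bar Q_i$.
The other one is $\bar G_i=\{\bar g\mid g\in G_i\}$, where $\bar{\bar q}=q$.
For a word $w$, let $X_i(t)$ be the set of states of $G_i$ that hold at $t$, and put
\[
  \kappa_i=\liminf_{t\to\infty}|X_i(t)|.
\]
An \emph{advice} is a vector $k$ with $0\le k_i\le|Q_i|$ for $1\le i\le d$.
The \emph{correct} advice for $w$ is $\kappa$.

Consider the test ``at least $\kappa_i$ states of $G_i$ other than $g$ hold''.
At all late positions, it is necessary for $\bar g$ to hold.
At infinitely many positions, it is also sufficient.
Adding this test to $\bar g$ therefore makes the rejecting acceptance condition of $\bar G_i$ redundant.

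\subsection{Procedure to translate LDL into $\Delta_2$}

Let $\Thr_c(Y)$ be a positive formula saying that at least $c$ states of $Y$ hold.

\parbf{Procedure \textsc{LDLtoChain}.}
If the input is a formula, first obtain $\mc A$ by Fact~\ref{fact:ldl}.
Then do the following for every advice $k$.
\begin{enumerate}
\item Create an \emph{accepting} copy $q^k$ of every state $q\in Q\cup\bar Q$.
Write $\theta^k$ for the formula $\theta$ with each state replaced by its copy.
For $g\in G_i$, let
\[
  \delta(g^k,a)=\delta(g,a)^k,\qquad
  \delta(\bar g^k,a)=\delta(\bar g,a)^k\wedge\delta\big(\Thr_{k_i}(G_i\setminus\{g\}),a\big)^k.
\]
\item For $c\in\{k_i,k_i+1\}$, add $\Cnt_{k,i,c}=\F\G\,\Thr_c(G_i)^k$.
Define
\[
  \mathsf{Gt}_k=\bigvee_{i\le d}\Big(\Cnt_{k,i,k_i+1}\wedge\bigwedge_{j<i}\Cnt_{k,j,k_j}\Big),\qquad
  \mathsf{Ge}_k=\mathsf{Gt}_k\vee\bigwedge_{j\le d}\Cnt_{k,j,k_j}.
\]
\item Create a \emph{rejecting} copy $\hat q$ of every $q\in Q$.
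Its transition $\delta(\hat q,a)$ is $\delta(q,a)$ with each state $p$ replaced by $\hat p\vee p^k$.
Let $\Acc_k$ be the initial formula of $\mc A$ with each $q$ replaced by $\hat q$.
\end{enumerate}
List the advice vectors in increasing lexicographic order.
If $k$ is the $j$th vector, then level $2j-1$ of the chain is $\mathsf{Ge}_k$, and level $2j$ is $\mathsf{Gt}_k\vee(\mathsf{Ge}_k\wedge\Acc_k)$.

\subsection{Procedure correctness}

Fix a word $w$ and an advice $k$.
Call a state $q\in Q\cup\bar Q$ \emph{tracked} if $q^k$ implies $q$ at every position, and $q$ implies $q^k$ at all but finitely many positions.

\begin{lemma}\label{lem:count}
If $k_j=\kappa_j$ for all $j<i$, then the states of $G_i$ are tracked.
If also $k_i=\kappa_i$, then so are the states of $\bar G_i$.
\end{lemma}

\begin{proof}
We use induction on $i$.
All states of lower layers are tracked, so they agree with their copies from some position $T$ on.

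The states of $G_i$ and their copies are the greatest solutions of the same monotone equations.
For the copies, the inputs from lower layers are pointwise at most the original inputs, and equal to them from $T$ on.
The equations refer only to later positions.
So $g^k$ implies $g$ everywhere, and the two agree from $T$ on.

Now let $k_i=\kappa_i$.
Increase $T$ so that $|X_i(t)|\ge k_i$ for all $t\ge T$.
For $t\ge T$, the second conjunct of $\delta(\bar g^k,w_t)$ holds at $t+1$ if and only if
\begin{equation}\label{eq:count}
  |X_i(t)\setminus\{g\}|\ge k_i.
\end{equation}
If $\bar g$ holds at $t\ge T$, then $g\notin X_i(t)$, so~\eqref{eq:count} is true.
Hence the valuation that makes $\bar g^k$ true exactly at those $t\ge T$ where $\bar g$ holds is supported.
Since the copies are accepting, $\bar g$ implies $\bar g^k$ from $T$ on.

For the other implication, take $t\ge T$ with $|X_i(t)|=k_i$.
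There~\eqref{eq:count} forces $g\notin X_i(t)$.
So $\bar g^k$ implies $\bar g$ at $t$, for all $g\in G_i$.
By the first conjunct and monotonicity, whenever these implications hold at a position, they hold at the preceding position too.
There are arbitrarily large $t$ with $|X_i(t)|=k_i$, so they hold everywhere.
\end{proof}

\begin{theorem}\label{thm:ldl}
Let $\mc A$ be a weak alternating automaton with $n$ states and $d$ layers, and let $N=\prod_i(|Q_i|+1)\le\min\{2^n,(1+n/d)^d\}$.
Then \textsc{LDLtoChain} returns an alternating chain for $L(\mc A)$ with $2N$ levels and at most $7nN$ states.
At most $7n$ states are reachable from each level.
In particular, every LDL formula $\varphi$ has a $\Delta_2$ automaton with $2^{O(|\varphi|)}$ states.
\end{theorem}

\begin{proof}
Each advice contributes $2n+4d+n\le7n$ states, and accepting states lead only to accepting states.

Fix $w$ and $k$.
If $k$ and $\kappa$ agree below $i$, then by Lemma~\ref{lem:count}, $\Cnt_{k,i,c}$ holds exactly when $\kappa_i\ge c$.
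So if $k=\kappa$, then $\mathsf{Ge}_k$ holds and $\mathsf{Gt}_k$ does not.
Otherwise, let $i$ be the first index at which the vectors differ.
\begin{itemize}
\item If $k_i<\kappa_i$, then the $i$th disjunct of $\mathsf{Gt}_k$ holds.
\item If $k_i>\kappa_i$, then the first $i$ disjuncts of $\mathsf{Gt}_k$ fail by their first conjunct.
All other disjuncts of $\mathsf{Ge}_k$ fail because they contain $\Cnt_{k,i,k_i}$.
\end{itemize}
Thus $\mathsf{Gt}_k$ says $\kappa>k$ and $\mathsf{Ge}_k$ says $\kappa\ge k$, in the lexicographic order.

Now let $k=\kappa$, so that all states are tracked.
The valuation that gives $\hat q$ the value of $q$ is closed, so $\hat q$ implies $q$.
At all late positions, $q$ implies $\hat q$ through the copies $p^k$.
This implication extends to earlier positions by backward induction.
So $\Acc_\kappa$ holds exactly when $w\in L(\mc A)$.

If $\kappa$ is the $j$th advice, then $w$ therefore belongs to the levels $1,\ldots,2j-1$ and to no level beyond $2j$.
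It belongs to level $2j$ exactly when $w\in L(\mc A)$.
\end{proof}

The doubly exponential translation of LDL into deterministic parity automata from~\cite{EK26} now has a short alternative.
Apply Fact~\ref{fact:dca} to each level and take the product, which has $2^{2^{O(n)}}$ states.
Give a transition the color $i-1$, where $i$ is the least level taking a rejecting transition, and the color $2N$ if there is none.
The least color seen infinitely often is the last level that contains the word.

\subsection{Lower bound for translating LDL into $\Delta_2$}

We need only a small part of LDL~\cite{DV13,FZ17}.
A program $\rho$ is a regular expression over steps and tests.
The step $\true$ moves to the next position, and a test $\psi?$ checks $\psi$ without moving.
The formulas $\langle\rho\rangle\psi$ and $[\rho]\psi$ say that $\psi$ holds after some, respectively every, execution of $\rho$.

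\begin{proposition}\label{prop:lower}
There are LDL formulas $\Phi_n$ of size $O(n)$ such that every $\Delta_2$ automaton for $\Phi_n$ has at least $2^n-1$ states.
\end{proposition}

\begin{proof}
We use the propositions $s,p_1,\ldots,p_n$.
The \emph{value} of a letter is the number with binary digits $p_1\ldots p_n$, most significant first.
Define
\begin{align*}
  \rho_i&=\true?+\big((\neg s\wedge\neg p_i)?\,;\true^*;(s\wedge p_i)?\big),\\
  \sigma_i&=\true?+\big((s\wedge\neg p_i)?\,;\true^*;(\neg s\wedge p_i)?\big).
\end{align*}
Let $\psi_0=s$, $\psi_i=\langle\rho_i\rangle[\sigma_i]\psi_{i-1}$, and $\Phi_n=[\true^*]\langle\true^*\rangle(s\wedge p_n\wedge\psi_n)$.

For $0\le c<2^n$, let $\Gamma_c$ be the set of letters of value at most $c$.
Consider a word over $\Gamma_c$ in which every letter of $\Gamma_c$ occurs infinitely often.
Let $c_i$ be the $i$th digit of $c$, and let $m_i$ say that the current letter agrees with $c$ on the first $i$ digits.
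We show by induction that $\psi_i$ is equivalent to $s\leftrightarrow m_i$ on this word.
This is clear for $i=0$.
For the step, note that letters satisfying $m_{i-1}\wedge p_i$ occur exactly when $c_i=1$.
In that case they occur infinitely often, with both values of $s$.
\begin{itemize}
\item At a position with $p_i$, neither program moves, and $m_i$ is equivalent to $m_{i-1}$.
\item At a position with $s\wedge\neg p_i$, only $\sigma_i$ moves.
So $\psi_i$ says that $m_{i-1}$ holds and no later letter satisfies $\neg s\wedge p_i\wedge m_{i-1}$.
This means $m_{i-1}\wedge c_i=0$, which is $m_i$.
\item At a position with $\neg s\wedge\neg p_i$, the program $\rho_i$ can move, and $\sigma_i$ cannot move afterwards.
So $\psi_i$ says that $m_{i-1}$ fails or some later letter satisfies $s\wedge p_i\wedge m_{i-1}$.
This means $\neg m_{i-1}\vee c_i=1$, which is $\neg m_i$.
\end{itemize}
Hence such a word, with any finite prefix in front, satisfies $\Phi_n$ exactly when $c$ is odd.

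The rest is Wagner's chain argument~\cite{Wag79}.
Take a $\Delta_2$ automaton for $\Phi_n$ with $m$ states.
By Fact~\ref{fact:dca}, applied to each state or its dual, $L(\Phi_n)$ is a Boolean combination of the languages of $m$ complete deterministic co-B\"uchi automata.
In their product, choose a reachable bottom strongly connected component $Z_{2^n-1}$.
For decreasing $c$, choose a bottom strongly connected component $Z_c\subseteq Z_{c+1}$ of the restriction to the letters $\Gamma_c$.
Let $v_c$ be an infinite word that reaches $Z_c$, then uses only letters of $\Gamma_c$, and takes every $\Gamma_c$-transition of $Z_c$ infinitely often.

Each of the $m$ automata that accepts $v_{c+1}$ also accepts $v_c$.
Exactly one of these two words satisfies $\Phi_n$, so the two sets of accepting automata differ.
We obtain a strictly decreasing chain of $2^n$ subsets of an $m$-element set.
Hence $m\ge2^n-1$.
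\end{proof}

Together with Fact~\ref{fact:ldl} and Theorem~\ref{thm:ldl}, this shows that normalization costs $2^{\Theta(n)}$ states, both for LDL and for weak alternating automata.

\section{Related Works}\label{sec:related}

Kupferman and Vardi~\cite{KV01} translate B\"uchi automata into weak alternating automata with $O(n^2)$ states and linearly many alternations between accepting and rejecting states.
Gurumurthy et al.~\cite{GKSV03} study how to reduce the number of alternations.
Sickert and Esparza~\cite{SE20}, and later Esparza, Rubio, and Sickert~\cite{ERS24}, show that one alternation suffices for every omega-regular language.
Their singly exponential bound covers LTL and very weak automata.
Theorem~\ref{thm:main} shows that polynomial size and a single alternation can be achieved together.

Our parsing belongs to the tradition of Simon's factorization forests~\cite{Sim90}, where smooth sequences are a standard tool.
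Colcombet~\cite{Col07} gave a deterministic variant whose height is linear in the size of the semigroup, hence exponential for an NBA.
Jecker~\cite{Jec21} identified $\ell(S)$ as the parameter that governs Ramsey bounds.
Gimbert, Mascle, and Totzke~\cite{GMT25} obtain summaries of finite words of polynomial height.
Lemma~\ref{lem:height} is in the spirit of these two works.
Cutting at local minima is borrowed from deterministic coin tossing and locally consistent parsing~\cite{CV86,MSU97}.
Our use requires a factorization of infinite words that has polynomial height and depends only on the future.

The counting test of Section~\ref{sec:ldl} follows the idea behind inductive counting~\cite{Imm88,Sze88} and Berkowitz's pseudo-complements for slice functions~\cite{Ber82}: a known cardinality makes negation monotone.
In our setting, the cardinality is known only at infinitely many unspecified positions.

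\paragraph*{Comparison with the translations of \cite{EKS20} and \cite{EK26}}\mbox{}

\parbf{Input.}
The Master Theorem of Esparza, K\v{r}et\'insk\'y, and Sickert~\cite{EKS20} applies to LTL.
The translation of Ehlers and Khalimov~\cite{EK26} and Theorem~\ref{thm:ldl} apply to all weak alternating automata.
Theorem~\ref{thm:main} needs only one NBA.
It uses neither an automaton for the complement nor the right congruence of the language.

\parbf{Output.}
The chain of~\cite{EK26} is canonical and its levels are history-deterministic, which forces doubly exponential size.
Our chains are exponentially smaller and have neither property.
Corollary~\ref{cor:colors} recovers the canonical levels, but as $\Delta_2$ automata.

\parbf{Decomposition.}
The plan of guessing advice, simplifying under it, and verifying it comes from~\cite{EKS20}.
There, advice is a set of subformulas that hold infinitely often or almost always.
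For layers with a single state, our numbers carry the same kind of information.
In a larger layer, every state may change its truth value infinitely often, and the count replaces the information about individual states.

\section{Conclusion}\label{sec:conclusion}

We showed that McNaughton's decomposition of a B\"uchi automaton can be computed in polynomial time when its components are alternating automata.
For LDL and weak alternating automata, the cost is exactly one exponential.
These results leave the worst-case cost of determinization and synthesis unchanged.
They show that the translation into deterministic automata can always be split into a normalization that is exponentially smaller and a determinization of co-B\"uchi components.

We do not claim that the exponent $6$ is optimal.
The only lower bound we know for NBA is $\Omega(n\log n)$.
It follows from Michel's bound on complementation~\cite{Mic88} and the breakpoint construction.
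We also leave open whether the canonical COCOA levels of an NBA have $\Sigma_2$ automata of polynomial size.

\end{document}
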